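\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AC}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp bounds for almost conformally flat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the Weyl energy of a compact $n$-dimensional Euclidean hypersurface with that of products of two round spheres. We obtain the Onti--Vlachos bound by the Betti numbers with explicit coefficients, each at least two thirds of the best possible. For $n\geq5$, a hypersurface whose energy is at most $96\%$ of that of a suitable product $\Sph^2\times\Sph^{n-2}$ is homeomorphic to a sphere with handles, and for $n=5$ we reach the exact threshold. When the Weyl tensor is measured by its largest eigenvalue, we find the optimal pinching constant and the unique extremal hypersurface in all odd dimensions $n\geq11$ and, for embedded hypersurfaces, in all even dimensions $n\geq6$.
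\end{abstract}

\section{Introduction}

A pinching theorem asserts that a manifold whose curvature is close to that of a model has the topology of the model. In conformal geometry of dimension $n\geq4$ the models are the conformally flat manifolds, and closeness is measured by the conformally invariant \emph{Weyl energy}
$$
E(M)=\int_{M^n}\Vert\mathcal W_g\Vert^{n/2}\,dM_g .
$$
All manifolds $M^n$ below are connected, oriented and without boundary.

For compact hypersurfaces of $\R^{n+1}$ the models are known. By do Carmo, Dajczer and Mercuri \cite{CDM}, each is diffeomorphic to a \emph{sphere with handles}, that is, to $\Sph^n$ or to a connected sum of copies of $\Sph^1\times\Sph^{n-1}$. Building on work of Shiohama and Xu \cite{SX}, Onti and Vlachos \cite{OV} proved that a compact manifold conformally immersed in $\R^{n+1}$ satisfies
\begin{equation}\label{old}
E(M)\geq c(n)\sum_{p=2}^{n-2}\beta_p(M^n;\F)
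\end{equation}
over any field $\F$. They also showed that if $E(M)<c(n)$, then $\pi_1(M^n)$ is free and $M^n$ is homotopy equivalent to a complex without cells in dimensions $2,\dots,n-2$. Their constant comes from a compactness argument and is not computed. A version in higher codimension, with an additional extrinsic term, appears in \cite{OV2}. Dameno and Tyrrell \cite{DT} recently obtained sharp bounds in terms of the Euler characteristic for certain minimal hypersurfaces of dimension four. This leaves the following

\begin{question}
How much Weyl curvature must a compact hypersurface have if it is not a sphere with handles?
\end{question}

We regard $\R^{n+1}$ conformally as an open subset of the unit sphere $\Sph^{n+1}$. Put $m=\lfloor n/2\rfloor$ and $\omega_k=\mathrm{Vol}(\Sph^k)$. For $2\leq p\leq n-2$ and $q=n-p$, let
$$
T_p=\Sph^p\big(\sqrt{q/n}\big)\times\Sph^q\big(\sqrt{p/n}\big)\subset\Sph^{n+1},
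\qquad
\theta_p=\frac{\omega_p\omega_q}{\omega_n}\sqrt{\frac{p^pq^q}{n^n}} .
$$
The $T_p$ are the Willmore tori of Guo, Li and Wang \cite{GLW}, and $\theta_p\omega_n$ is the volume of the minimal Clifford hypersurface of type $(p,q)$. We shall see that
\begin{equation}\label{ET}
E(T_p)=\Big(\frac{2p(p-1)q(q-1)}{(n-1)(n-2)}\Big)^{n/4}\omega_p\omega_q\sqrt{\frac{n^n}{p^pq^q}},
\qquad \theta_p\leq\frac32,\qquad 0.96<\frac{\theta_m}{\theta_p}\leq1 .
\end{equation}
An immersion is \emph{M\"obius congruent} to $T_p$ if its composition with a M\"obius transformation is an embedding onto $T_p$. Our first result has the same hypotheses as \eqref{old}.

\begin{theorem}\label{main}
Let $f\colon(M^n,g)\to\R^{n+1}$, $n\geq4$, be a conformal immersion of a compact manifold. Then, over any field $\F$,
\begin{equation}\label{betti}
E(M)\geq\sum_{p=2}^{n-2}\frac{E(T_p)}{2\theta_p}\,\beta_p(M^n;\F)
\geq\frac13\sum_{p=2}^{n-2}E(T_p)\,\beta_p(M^n;\F).
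\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If $n\geq5$ and
$$
E(M)\leq\frac{\theta_m}{\theta_2}\,E(T_2),
$$
in particular if $E(M)\leq0.96\,E(T_2)$, then either $M^n$ is homeomorphic to a sphere with handles (diffeomorphic if $n\leq6$), or $n=5$ and $f$ is M\"obius congruent to $T_2$.
\item[(ii)] If $n=4$ and $E(M)<E(T_2)/3=256\pi^2/9$, then $M^4$ is diffeomorphic to a sphere with handles.
\end{enumerate}
\end{theorem}

The example $T_p$ shows that the common coefficient of $\beta_p$ and $\beta_{n-p}$ in \eqref{betti} cannot exceed $E(T_p)/2$. The best constant in \eqref{old} lies between $E(T_2)/3$ and $E(T_2)/2$. The threshold in (i) is within $4\%$ of the optimal one in every dimension, and is optimal for $n=5$.

We obtain exact thresholds in high dimensions by measuring the Weyl tensor differently. Let $\w_g$ be its largest eigenvalue on $2$-forms, normalized so that the diagonal entries are $\mathcal W_{ijij}$. This operator is trace-free, so $\w_g\geq0$, with equality exactly where $\mathcal W_g=0$. Hence
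$$
E_+(M)=\int_{M^n}\w_g^{\,n/2}\,dM_g
$$
is a conformal invariant, comparable to $E(M)$ up to dimensional constants. We say that $f$ \emph{bounds} if it extends to an immersion into $\Sph^{n+1}$ of a compact manifold with boundary $M^n$. Every embedding bounds.

\begin{theorem}\label{sharp}
Let $f\colon(M^n,g)\to\R^{n+1}$ be a conformal immersion of a compact manifold. Assume either that $n\geq11$ is odd, or that $n\geq6$ is even and $f$ bounds. If
$$
E_+(M)\leq E_+(T_m)=\Big(\frac{(n-m)(n-m-1)}{(n-1)(n-2)}\Big)^{n/2}
\omega_m\omega_{n-m}\sqrt{\frac{n^n}{m^m(n-m)^{n-m}}},
$$
then either $M^n$ is homeomorphic to a sphere with handles, or $f$ is M\"obius congruent to $T_m$.
\end{theorem}

The method also treats each homology group separately, in every dimension.

\begin{theorem}\label{homology}
Let $f\colon(M^n,g)\to\R^{n+1}$, $n\geq4$, be a conformal immersion of a compact manifold with $\beta_p(M^n;\F)\neq0$ for some $2\leq p\leq m$.
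\begin{enumerate}
\item[(i)] If $p<n/2$, or if $f$ bounds, then $E(M)\geq(\theta_m/\theta_p)E(T_p)$.
\item[(ii)] If $f$ bounds, then $E_+(M)\geq E_+(T_m)$.
\end{enumerate}
In either case, equality holds if and only if $p=m$ and $f$ is M\"obius congruent to $T_m$.
\end{theorem}

Thus, in every odd dimension $n\geq5$, the product $T_m$ is the unique minimizer of the Weyl energy among immersed hypersurfaces with $\beta_m\neq0$, up to M\"obius transformations.

\begin{remark}
It is natural to expect that the threshold in Theorem \ref{main}(i) is $E(T_2)$ for all $n$; we prove this only for $n=5$. We also do not determine the best constant in \eqref{old}, or the smooth structure when $n\geq7$, or whether the assumption that $f$ bounds can be dropped.
\end{remark}

Inequality \eqref{betti} follows from an optimal algebraic estimate and the Chern--Lashof argument, as used in \cite{Pi,SX,OV}. For the other bounds we attach a Lipschitz function on $\Sph^{n+1}$ to a cohomology class and move it by the M\"obius group. The idea of combining parallel hypersurfaces, M\"obius transformations and min-max theory is due to Marques and Neves \cite{MN}, following Ros \cite{Ros}. We carry it out in the Allen--Cahn setting of Guaraco \cite{Gu}. An essential input is the recent preprint \cite{SY}, which proves the Solomon--Yau conjecture. Inequality \eqref{betti} and Theorem \ref{main}(ii) do not depend on it.

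\section{Algebraic auxiliary results}

Let $A$ be a self-adjoint endomorphism of an $n$-dimensional inner product space, $n\geq4$, with eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ and orthonormal eigenvectors $e_i$. Put $N=(n-1)(n-2)$. Let $\W(A)$ be the Weyl part of the curvature tensor that the Gauss equation assigns to $A$. It is diagonal in the basis $e_i\wedge e_j$, with eigenvalues
$$
W_{ij}=\lambda_i\lambda_j-\frac{R_i+R_j}{n-2}+\frac1N\sum_kR_k,
\qquad R_i=\sum_{k\neq i}\lambda_i\lambda_k .
$$
We have $\Vert\W(A)\Vert^2=2\sum_{i\neq j}W_{ij}^2$, and we set $\w(A)=\max_{i\neq j} W_{ij}$. An \emph{edge} is a two-element set $e=\{i,k\}$ of indices, and its length is $|e|=|\lambda_i-\lambda_k|$. In sums marked with a prime, $i,j,k,l$ are pairwise distinct.

\begin{lemma}\label{formulas}
We have $\W(\pm A+t)=\W(A)$ for all $t\in\R$, and
\begin{equation}\label{norm}
N\Vert\W(A)\Vert^2=2\sum_{e\cap e'=\emptyset}|e|^2|e'|^2,
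\end{equation}
where the sum is over ordered pairs of edges. For any set $I$ of $p\geq2$ indices,
\begin{equation}\label{top}
Np(p-1)\,\w(A)\geq\sideset{}{'}\sum_{i,j\in I,\ k,l\notin I}(\lambda_k-\lambda_i)(\lambda_l-\lambda_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_1,\sigma_2$ be the elementary symmetric functions of the $\lambda_k$ with $k\neq i,j$. Then
$$
NW_{ij}=(n-2)(n-3)\lambda_i\lambda_j-(n-3)(\lambda_i+\lambda_j)\sigma_1+2\sigma_2
=\sideset{}{'}\sum_{k,l}(\lambda_k-\lambda_i)(\lambda_l-\lambda_j),
$$
which gives the first claim. Since $\sum_{j\neq i}W_{ij}=0$, we have $\Vert\W(A)\Vert^2=2\sum_{i\neq j}W_{ij}\lambda_i\lambda_j$. Inserting the last formula and symmetrizing under $i\leftrightarrow k$ and $j\leftrightarrow l$ gives \eqref{norm}.

Finally, sum the formula for $NW_{ij}$ over distinct $i,j\in I$. The terms with $k\in I$ cancel under $i\leftrightarrow k$, and the remaining terms with $l\in I$ cancel under $j\leftrightarrow l$. This gives \eqref{top}.
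\end{proof}

Let $D_p(A)=|\det A|$ if $A$ has exactly $p$ negative eigenvalues, and $D_p(A)=0$ otherwise. This function is continuous, and $D_p(-A)=D_q(A)$. For $2\leq p\leq m$ define
$$
a_p=a_q=\frac{n^n}{p^pq^q}\Big(\frac{2p(p-1)q(q-1)}{N}\Big)^{n/4},\qquad
b_p=b_q=\frac{n^n}{p^pq^q}\Big(\frac{q(q-1)}{N}\Big)^{n/2}.
$$
We write $\gm$ for the geometric mean of a finite family of positive numbers. Recall that
\begin{equation}\label{super}
\gm(x_i+y_i)\geq\gm(x_i)+\gm(y_i),
\end{equation}
with equality only for proportional families.

\begin{proposition}\label{single}
For $2\leq p\leq n-2$,
$$
\Vert\W(A)\Vert^{n/2}\geq a_pD_p(A)\qquad\text{and}\qquad \w(A)^{n/2}\geq b_pD_p(A).
$$
If $D_p(A)>0$, then equality holds in either one if and only if $A$ has the eigenvalues $-pc$ and $qc$, with multiplicities $p$ and $q$, for some $c>0$.
\end{proposition}

\begin{proof}
We may assume that $p\leq q$ and $\lambda_p<0<\lambda_{p+1}$. For $i\leq p<k$, put $\alpha=\gm(-\lambda_i)$, $\beta=\gm(\lambda_k)$ and $G=\gm(\lambda_k-\lambda_i)$. In \eqref{norm} keep only the edges that join $I=\{1,\dots,p\}$ to its complement. The arithmetic-geometric mean inequality in \eqref{norm} and \eqref{top} yields
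$$
N\Vert\W(A)\Vert^2\geq2p(p-1)q(q-1)G^4,\qquad N\w(A)\geq q(q-1)G^2 .
$$
Both are equalities if $A$ has only two eigenvalues. By \eqref{super},
\begin{equation}\label{amgm}
G^n\geq(\alpha+\beta)^n\geq\frac{n^n}{p^pq^q}\,\alpha^p\beta^q=\frac{n^n}{p^pq^q}\,D_p(A).
\end{equation}
Equality in \eqref{amgm} means that $\lambda_i/\lambda_k$ is independent of $i,k$ and that $\alpha/\beta=p/q$.
\end{proof}

The principal curvatures of $T_p$ are $-\sqrt{p/q}$ and $\sqrt{q/p}$, with multiplicities $p$ and $q$. Its shape operator satisfies $\int|\det A|=\theta_p\omega_n$. Therefore
\begin{equation}\label{values}
E(T_p)=a_p\theta_p\omega_n,\qquad E_+(T_p)=b_p\theta_p\omega_n,
\end{equation}
which are the values stated in the introduction.

For an immersion that does not bound, both unit normals at a point may contribute to our estimates. The next result shows that this costs nothing when $p<n/2$.

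\begin{proposition}\label{double}
Let $2\leq p<n/2$ and $t,t'\in\R$. Then
\begin{equation}\label{d1}
\Vert\W(A)\Vert^{n/2}\geq a_p\big(D_p(A-t)+D_p(t'-A)\big).
\end{equation}
If $n=2m+1\geq11$, then also
\begin{equation}\label{d2}
\w(A)^{n/2}\geq b_m\big(D_m(A-t)+D_m(t'-A)\big).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{single} we may assume that both terms are nonzero, so that
$\lambda_p<t<\lambda_{p+1}\leq\lambda_q<t'<\lambda_{q+1}$.
Let $\ell=q-p$, and let the indices range over $i\leq p<k\leq q<j$. Rescale so that $\gm(\lambda_j-\lambda_i)=1$, and put
$$
u=\gm(\lambda_k-\lambda_i),\qquad v=\gm(\lambda_j-\lambda_k),\qquad s=u^2+v^2 .
$$
By \eqref{super}, $u+v\leq1$. Replacing $A$ by $-A$ if necessary, we assume $v\leq u$.

If $\alpha=\gm(t-\lambda_i)$, then \eqref{super} gives $\gm(\lambda_k-t)\leq u-\alpha$ and $\gm(\lambda_j-t)\leq1-\alpha$. Arguing in the same way with $t'$, we get
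\begin{equation}\label{red}
\frac{n^n}{p^pq^q}\big(D_p(A-t)+D_p(t'-A)\big)\leq\phi(u)+\phi(v),
\end{equation}
where
$$
\phi(x)=\frac{n^n}{p^pq^q}\max_{0\leq\alpha\leq x}\alpha^p(x-\alpha)^\ell(1-\alpha)^p .
$$
In \eqref{norm} keep the edges of the three types $\{i,j\}$, $\{i,k\}$, $\{k,j\}$, and apply the arithmetic-geometric mean inequality to each pair of types. The sum is at least
$$
p^2(p-1)^2+2p^2(p-1)\ell s+p(p-1)\ell(\ell-1)(u^4+v^4)+2p^2\ell(\ell-1)u^2v^2 .
$$
This is at least $p(p-1)q(q-1)S$, where
$$
S=\frac{p(p-1)+2p\ell s+\ell(\ell-1)s^2}{q(q-1)} .
$$
Thus \eqref{d1} follows once we show that $\phi(u)+\phi(v)\leq S^{n/4}$.

\smallskip
\emph{The case $\ell\geq2$.} The coefficients of $S$ add up to one, so $S\geq s^{2\ell/q}$. By \eqref{super}, the number $\beta=((x-\alpha)^\ell(1-\alpha)^p)^{1/q}$ satisfies $\alpha+\beta\leq x^{\ell/q}$. As in \eqref{amgm}, this gives $\phi(x)\leq x^{n\ell/q}$. Since $n\ell/q\geq2$,
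$$
\phi(u)+\phi(v)\leq s^{n\ell/(2q)}\leq S^{n/4}.
$$

\emph{The case $\ell=1$.} Now $p=m$ and $q=m+1$. Put $\gamma=n/q<2$ and $h=\phi(1/2)$. We claim that
\begin{equation}\label{phi}
\phi(\delta)\leq4h\delta^2,\qquad
\phi(1-\delta)\leq1-\gamma\delta+(4h+2\gamma-4)\delta^2\qquad(0\leq\delta\leq1/2).
\end{equation}
For $0<x\leq1$, the maximum defining $\phi(x)$ is attained at $\alpha=(1-\zeta)/2$, where $\zeta\in[1/n,1)$ is determined by
$$
x-\alpha=\frac{1-\zeta^2}{4m\zeta},\qquad\text{that is,}\qquad 2x-1=\frac{1-n\zeta^2}{2m\zeta}.
$$
Here $\zeta$ decreases with $x$. It equals $n^{-1/2}$ at $x=1/2$ and $1/n$ at $x=1$. Moreover, $\phi'=\phi/(x-\alpha)$ is a constant multiple of $(1-\zeta^2)^m$. It follows that
$$
\phi(1)=1,\qquad\phi'(1)=\gamma,\qquad h=n^{-1/2}(1+1/n)^{-(n+1)/2}<(en)^{-1/2}.
$$
The inequality $x\phi'/\phi\geq2$ is equivalent to $\zeta\geq1/(n-2)$, so it holds for $x\leq1/2$. This proves the first half of \eqref{phi}.

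Next, $\phi''$ is a positive constant multiple of $\zeta^3(1-\zeta^2)^{m-1}/(1+n\zeta^2)$. For $\zeta^2\leq1/n$, the logarithmic derivative of this expression is
$$
\frac1\zeta\Big(3-\frac{2(m-1)\zeta^2}{1-\zeta^2}-\frac{2n\zeta^2}{1+n\zeta^2}\Big)>0 .
$$
Hence $\phi''$ decreases on $[1/2,1]$. By Taylor's formula, $(\phi(1-\delta)-1+\gamma\delta)/\delta^2$ increases on $(0,1/2]$. This proves the second half of \eqref{phi}.

We have $8h<2.2$ for $n=5$ and $8h<2$ for $n\geq7$. Thus $8h\leq2+1/q=4-\gamma$. Bernoulli's inequality gives $S^{n/4}\geq1+\gamma(s-1)/2$. If $u\leq1/2$, then \eqref{phi} yields
$$
S^{n/4}-\phi(u)-\phi(v)\geq(1-\gamma/2)(1-2s)\geq0 .
$$
If $u=1-\delta\geq1/2$, then $v\leq\delta$ and \eqref{phi} yields
$$
S^{n/4}-\phi(u)-\phi(v)\geq(2-\gamma)(\delta^2-v^2)\geq0 .
$$
This proves \eqref{d1}.

\smallskip
\emph{Proof of \eqref{d2}.} From \eqref{top} with $I=\{1,\dots,m\}$ we get $N\w(A)\geq m(m-1)+2mu$. By \eqref{red}, it suffices to show that
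$$
\phi(u)+\phi(v)\leq Q(u):=\Big(\frac{m-1+2u}{m+1}\Big)^{n/2}.
$$
The ratio $Q(1/2)^2/h^2=(n+1)(1-1/n)^n$ increases with $n$ and exceeds $4.2$ at $n=11$. Hence $Q(1/2)\geq2h$.

Since $xQ'/Q=nx/(m-1+2x)\leq2$ on $(0,1]$, for $u\leq1/2$ we obtain
$Q(u)\geq8hu^2\geq\phi(u)+\phi(v)$.
For $u=1-\delta\geq1/2$, we use that $Q(1)=1$, $Q'(1)=\gamma$ and that $Q''$ increases. Taylor's formula and \eqref{phi} give
$$
Q(u)\geq1-\gamma\delta+(8h+2\gamma-4)\delta^2\geq\phi(u)+\phi(v),
$$
as required.
\end{proof}

It remains to compare the constants. For $i,j\geq1$, let $\theta_{i,j}\,\omega_{i+j}$ be the volume of the minimal Clifford hypersurface of type $(i,j)$, so that $\theta_p=\theta_{p,n-p}$.

\begin{lemma}\label{constants}
\begin{enumerate}
\item[(i)] If $i+j\leq n$, then $\theta_{i,j}\geq\theta_m$, with equality only for $\{i,j\}=\{m,n-m\}$. The inequalities in \eqref{ET} hold.
\item[(ii)] We have $a_2<\dots<a_m$, and $a_3>2a_2$ if $n\geq6$.
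\item[(iii)] If $2\leq p<m$, then $b_p>2b_m$, and $b_p>4b_m$ if $n$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\theta_{i,j}=d_id_j/d_{i+j}$, where $d_k=\omega_k(k/2\pi e)^{k/2}$ are the Gaussian densities of spheres studied by Stone \cite{Sto}. For real $k>0$,
$$
(\log d_k)''=\frac1{2k}-\sum_{j\geq0}\frac1{(k+2j+1)^2}>\frac1{2k}-\sum_{j\geq0}\frac1{(k+2j)(k+2j+2)}=0 .
$$
So $\theta_{i,j}$ strictly decreases in each index, and for fixed $i+j$ it is least exactly when $|i-j|\leq1$. In particular $\theta_p\leq\theta_{2,2}=3/2$. By Stirling's formula $d_k\to\sqrt2$, so $d_k$ decreases. For $2\leq p\leq m$ we get $\theta_m/\theta_p\geq d_m/d_2>\sqrt2\,e/4>0.96$.

(ii) For $p\leq m$, the number $p(p-1)q(q-1)$ increases with $p$, and $p^pq^q$ decreases. For $n\geq6$,
$$
\frac{a_3}{a_2}=\Big(\frac{3(n-4)}{n-2}\Big)^{n/4}\,\frac{4(n-2)}{27}\Big(1+\frac1{n-3}\Big)^{n-3}
\geq\Big(\frac32\Big)^{3/2}\frac{1024}{729}>2 .
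$$

(iii) For $p\leq m$ we have $b_p=n^nN^{-n/2}(q/p)^p(1-1/q)^{n/2}$, and the last factor is least at $p=m$. For even $n$, the factor $(q/p)^p$ is $1$ at $p=m$ and at least $4$ otherwise. For odd $n$, it is less than $e$ at $p=m$ and at least $25/4>2e$ otherwise.
\end{proof}

\section{Analytic auxiliary results}

The Solomon--Yau theorem \cite{SY} states that a compact connected minimal hypersurface of $\Sph^{k+1}$, $k\geq2$, that is not totally geodesic has volume at least $\omega_k\min_{i+j=k}\theta_{i,j}$. We first extend it to varifolds by the usual dimension reduction; see \cite{Si} for the facts used.

\begin{lemma}\label{varifold}
Let $n\geq4$. A nonzero stationary integral $n$-varifold in $\Sph^{n+1}$ of mass less than $\theta_m\omega_n$ is an equator of multiplicity one.
\end{lemma}

\begin{proof}
We show by induction on $0\leq k\leq n$ that a nonzero stationary integral $(k+1)$-dimensional cone $C$ in $\R^{k+2}$, of density less than $\theta_m$ at the vertex, is a hyperplane of multiplicity one. For $k=0$, the bound $\theta_m\leq3/2$ allows at most two rays, counted with multiplicity, so $C$ is a line.

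Let $k\geq1$, and let $x\neq0$ lie in the support of $C$. By monotonicity, the density at $x$ is at most that at the vertex. Any tangent cone at $x$ splits off a line, so by induction it is a hyperplane of multiplicity one. By Allard's theorem, the link of $C$ is a smooth compact minimal hypersurface of multiplicity one. Its components are equators: this is clear for $k=1$, and for $k\geq2$ it follows from the Solomon--Yau theorem and Lemma \ref{constants}(i). There is only one component, because $\theta_m<2$.
\end{proof}

For $u\in H^1(\Sph^{n+1})$ with $|u|\leq1$, consider the Allen--Cahn energy
$$
\AC_\eps(u)=\frac38\int_{\Sph^{n+1}}\Big(\eps|\nabla u|^2+\frac{(1-u^2)^2}{\eps}\Big).
$$
Suppose that $\eps_i\to0$ and $\AC_{\eps_i}(u_i)\to L<\infty$. We use two known results.
\begin{enumerate}
\item[(M)] A subsequence converges in $L^1$ to $2\chi_U-1$ for a set $U$ of perimeter at most $L$ (Modica \cite{Mo}).
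\item[(HT)] If each $u_i$ is a critical point of $\AC_{\eps_i}$, then $L$ is the mass of a stationary integral $n$-varifold in $\Sph^{n+1}$ (Hutchinson and Tonegawa \cite{HT}; see \cite{Gu} for closed manifolds).
\end{enumerate}
Let $\B$ denote the closed unit ball of $\R^{n+2}$.

\begin{proposition}\label{minmax}
Let $n\geq4$, and let $z\mapsto\rho_z$ be a continuous map from $\B$ to $C^0(\Sph^{n+1})$. Assume that each $\rho_z$ is $1$-Lipschitz, that $\rho_z=\dist(z,\cdot)$ for $|z|=1$, and that
\begin{equation}\label{density}
\int_{\Sph^{n+1}}\psi\circ\rho_z\leq\Lambda\int_\R\psi
\end{equation}
for all $|z|<1$ and all continuous $\psi\geq0$. Then $\Lambda\geq\theta_m\omega_n$.
\end{proposition}

\begin{proof}
Put $P(u)=\int_{\Sph^{n+1}}u(y)\,(1,y)\,dy\in\R^{n+3}$, and let $e_\eps$ be the infimum of $\AC_\eps$ on $\{P=0\}$. Then
\begin{equation}\label{gap}
\liminf_{\eps\to0}e_\eps>\omega_n .
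\end{equation}
Otherwise (M) would give a set $U$ of half the total volume, with perimeter at most $\omega_n$ and $\int_Uy\,dy=0$. By the equality case of the isoperimetric inequality, $U$ would be a hemisphere, for which this integral is not zero.

Fix $\eps>0$. For $(z,\tau)$ in the closed $(n+3)$-cell $K=\B\times[-\infty,\infty]$, set
$$
u_{z,\tau}=\tanh\big(\tau+(\rho_z-\pi/2)/\eps\big).
$$
This family is continuous in $C^0$, and $u_{-z,-\tau}=-u_{z,\tau}$ on $\partial K$. By continuity, \eqref{density} also holds for $|z|=1$. Since $|\nabla\rho_z|\leq1$, it gives
$$
\AC_\eps(u_{z,\tau})\leq\frac{3\Lambda}{4}\int_\R\cosh^{-4}=\Lambda .
$$

The equation $\partial_tu=\Delta u+2\eps^{-2}u(1-u^2)$ defines a continuous odd semiflow $\Phi_t$ on $C^0(\Sph^{n+1};[-1,1])$. Along it, $\frac{d}{dt}\AC_\eps=-\frac{3\eps}{4}\Vert\partial_tu\Vert_{L^2}^2$. For each $T>0$, the map $(z,\tau)\mapsto P(\Phi_Tu_{z,\tau})$ is odd on $\partial K$, so it has a zero by the Borsuk--Ulam theorem. The corresponding trajectory satisfies $e_\eps\leq\AC_\eps\leq\Lambda$ on $[0,T]$. At some time in this interval,
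$$
\Vert\Delta u+2\eps^{-2}u(1-u^2)\Vert_{L^2}^2\leq\frac{4\Lambda}{3\eps T}.
$$
As $T\to\infty$, the functions so obtained are bounded in $H^2$. A subsequence converges in $H^1$ to a critical point of $\AC_\eps$ with energy in $[e_\eps,\Lambda]$.

Now let $\eps\to0$. By (HT) and \eqref{gap}, there is a stationary integral varifold with mass in $(\omega_n,\Lambda]$. Lemma \ref{varifold} completes the proof.
\end{proof}

\section{The proofs}

We treat both energies at once. Let $(\mathcal E,\mathsf e,\kappa_p)$ stand for either
$$
(E,\ \Vert\W\Vert^{n/2},\ a_p)\qquad\text{or}\qquad(E_+,\ \w^{n/2},\ b_p).
$$
By conformal invariance and the Gauss equation, $\mathcal E(M)=\int_M\mathsf e(A)\,dM$. Here the shape operator $A$ and the volume element may be taken in $\R^{n+1}$ or in $\Sph^{n+1}$.

We begin with total curvature in $\R^{n+1}$. For almost every $y\in\Sph^n$, the height function $\langle f,y\rangle$ is a Morse function. Let $\mu_p(y)$ be its number of critical points of index $p$. The area formula for the Gauss map gives
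$$
\int_{\Sph^n}\mu_p(y)\,dy=\int_M\big(D_p(A)+D_p(-A)\big)\,dM .
$$
At each point at most one $D_p(A)$ is nonzero. By Proposition \ref{single} and averaging, some Morse function on $M^n$ satisfies
\begin{equation}\label{morse}
\frac{\omega_n}{2}\sum_{p=2}^{n-2}\kappa_p\,\mu_p\leq\mathcal E(M).
\end{equation}

The next proposition gains the factor $\theta_m$ over this estimate.

\begin{proposition}\label{key}
Let $f\colon M^n\to\Sph^{n+1}$ be an isometric immersion of a compact manifold, and let $2\leq p\leq m$. If $H^p(M;\LL)\neq0$ for some local coefficient system $\LL$, then
\begin{equation}\label{half}
\mathcal E(M)\geq\tfrac12\kappa_p\theta_m\omega_n .
\end{equation}
The stronger inequality
\begin{equation}\label{full}
\mathcal E(M)\geq\kappa_p\theta_m\omega_n
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\mathcal E=E$, $p<n/2$ and $H^p(M;\LL)\neq0$ for some $\LL$;
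\item[(b)] $\mathcal E=E_+$, $n=2p+1\geq11$ and $H^p(M;\LL)\neq0$ for some $\LL$;
\item[(c)] $f$ bounds and $\beta_p(M;\F)\neq0$ for some field $\F$.
\end{enumerate}
In these cases, equality in \eqref{full} implies that $p=m$ and that $f$ is M\"obius congruent to $T_m$.
\end{proposition}

\begin{proof}
We fix a unit normal $\nu$, an immersion $F\colon X\to\Sph^{n+1}$, a nonzero cohomology class $\xi$ of degree $j$ on $X$, and a set $\Sigma$ of signs, as follows.

For \eqref{half}, (a) and (b), take $X=M$, $F=f$, $j=p$, $\xi\in H^p(M;\LL)$ and $\Sigma=\{1,-1\}$. For (c), let $F$ be the extension of $f$ to a compact manifold $X$ with boundary $M$, let $\nu$ point outwards, and take $\Sigma=\{1\}$. The exact sequence
$$
H^p(X;\F)\to H^p(M;\F)\to H^{p+1}(X,M;\F)\cong H_q(X;\F)
$$
then provides a nonzero class $\xi$ of degree $j\in\{p,q\}$.

Call an open set $O\subset\Sph^{n+1}$ \emph{essential} if the restriction of $\xi$ to $F^{-1}(O)$ is nonzero. Any open set containing an essential set is essential. We also have:
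\begin{enumerate}
\item[$(*)$] Every $y\in\Sph^{n+1}$ is the center of an open ball $B$ that is not essential and for which $\Sph^{n+1}\smallsetminus\overline B$ is essential.
\end{enumerate}
Indeed, $F^{-1}(y)$ is finite. It has a neighborhood $Y$ that is a disjoint union of closed coordinate balls or half-balls. Since $2\leq j\leq n-2$, both $H^j(Y)$ and $H^j(X,X\smallsetminus Y)$ vanish. It suffices to choose $B$ with $F^{-1}(\overline B)\subset Y$.

\smallskip
\emph{Step 1: the functions $\rho_z$.} For $|z|<1$, consider the M\"obius transformation
$$
G_z(y)=z+(1-|z|^2)\frac{y+z}{|y+z|^2}
$$
of $\Sph^{n+1}$. With $B(y,r)$ denoting the open geodesic ball, define
$$
\rho_z(y)=\inf\{r>0:\ G_z^{-1}(B(y,r))\text{ is essential}\}.
$$
By $(*)$, $0<\rho_z<\pi$. The triangle inequality shows that $\rho_z$ is $1$-Lipschitz and that $|\rho_z-\rho_{z'}|\leq\sup\dist(G_z,G_{z'})$.

Let $|z_0|=1$ and $\delta>0$, and let $B$ be a ball about $-z_0$ as in $(*)$. For $z$ near $z_0$, the map $G_z$ sends $\Sph^{n+1}\smallsetminus B$ into $B(z_0,\delta)$. Then $G_z^{-1}(B(y,r))$ lies in $B$ if $r<\dist(z_0,y)-\delta$, and contains $\Sph^{n+1}\smallsetminus B$ if $r>\dist(z_0,y)+\delta$. Hence $|\rho_z-\dist(z_0,\cdot)|\leq\delta$. The family therefore extends continuously to $\B$, with the boundary values required in Proposition \ref{minmax}.

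\smallskip
\emph{Step 2: the estimate.} Put
$$
c_z=\frac{1-|z|^2}{|f+z|^2},\qquad\eta_z=\frac{2\langle\nu,z\rangle}{|f+z|^2}.
$$
For $|z|<1$, the immersion $f_z=G_z\circ f$ has volume element $c_z^n\,dM$, unit normal $\nu_z=\nu-\eta_z(f+z)$ and shape operator $A_z=c_z^{-1}(A+\eta_z)$.

By Sard's theorem, $\dist(y,f_z)$ is a Morse function on $M$ for almost every $y$. A point $x$ is critical with value $r\in(0,\pi)$ exactly when
\begin{equation}\label{exp}
y=\cos r\,f_z(x)+\sigma\sin r\,\nu_z(x),\qquad\sigma=\pm1 .
\end{equation}
The Hessian there is a positive multiple of $\cos r-\sigma\sin r\,A_z$. The absolute value of the determinant of this operator is the Jacobian of \eqref{exp} as a map of $(x,r)$.

For such a $y$, we claim that $\rho_z(y)$ is the value at a critical point of index $j$ with $\sigma\in\Sigma$. Consider the sublevel sets of $\dist(y,G_z\circ F)$ in $X$. When the level crosses a value in $(0,\pi)$, their homotopy type changes by one cell for each critical point with $\sigma\in\Sigma$ at that level, and the dimension of the cell is the index. In case (c) this is Morse theory on a manifold with boundary \cite{GM}: there are no interior critical points at these levels, and a boundary critical point contributes only if the gradient $-\sigma\nu_z$ points inwards. If no $j$-cell is attached, restriction to the lower sublevel set is injective on $H^j$. Since $\xi$ vanishes below the level $\rho_z(y)$ and not above it, the claim follows.

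The area formula for \eqref{exp} now gives, for continuous $\psi\geq0$,
$$
\int_{\Sph^{n+1}}\psi\circ\rho_z\leq\int_0^\pi\psi(r)V(z,r)\,dr,
$$
where
$$
V(z,r)=\int_M\sum_{\sigma\in\Sigma}D_j\big(c_z\cos r-\sigma\sin r\,(A+\eta_z)\big)\,dM .
$$
By Proposition \ref{minmax},
\begin{equation}\label{sup}
\sup\{V(z,r):\ |z|<1,\ 0<r<\pi\}\geq\theta_m\omega_n .
\end{equation}
By Lemma \ref{formulas} and Proposition \ref{single}, each term in the integrand of $V$ is at most $\sin^nr\;\mathsf e(A)/\kappa_p$. This proves \eqref{half}, and also \eqref{full} in case (c). In cases (a) and (b), Proposition \ref{double} gives the same bound for the sum of the two terms, and \eqref{full} follows.

\smallskip
\emph{Step 3: equality.} Suppose that equality holds in \eqref{full}, and take a maximizing sequence $(z_i,r_i)$ in \eqref{sup}. Since $V(z,r)\leq\theta_m\omega_n\sin^nr$, we have $r_i\to\pi/2$. We may assume that $z_i\to z\in\B$. By dominated convergence and continuity,
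$$
\mathsf e(A)=\kappa_p\sum_{\sigma\in\Sigma}D_j\big(-\sigma(A+\eta_z)\big)
$$
outside the finite set $f^{-1}(-z)$. At most one term is nonzero, because $p\neq q$ in cases (a) and (b).

Let $M_0$ be the nonempty open set where $\W(A)\neq0$ and $f\neq-z$. By Proposition \ref{single}, on $M_0$ the operator $A+\eta_z$ has two nonzero eigenvalues, of multiplicities $p$ and $q$, with ratio $-p/q$. This operator is a positive multiple of the shape operator of an immersion $\tilde f$. If $|z|<1$, then $\tilde f=f_z$. If $|z|=1$, then $\tilde f=(f+z)/|f+z|^2$, which takes values in a Euclidean hyperplane.

By the Codazzi equation, a principal curvature of constant multiplicity at least two is constant along its own eigenspaces. As the ratio is fixed, both principal curvatures of $\tilde f$ are locally constant on $M_0$. By Cartan's formula \cite{CR}, their product is minus the ambient curvature. This excludes $|z|=1$, and shows that they are, up to a common sign, those of $T_p$.

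The norm of the Weyl tensor of $f_z$ is thus a positive constant on $M_0$ and zero elsewhere, so $M_0=M$. By the classification of isoparametric hypersurfaces with two principal curvatures \cite{CR}, $f_z$ covers a hypersurface congruent to $T_p$. As $T_p$ is simply connected, $f_z$ is an embedding. Finally, \eqref{values} gives $\theta_p=\theta_m$, so $p=m$ by Lemma \ref{constants}(i).
\end{proof}

We pass from cohomology to the homeomorphism type by a theorem of Gadgil and Seshadri \cite[Theorem 1.3]{GS}. It states that a compact oriented smooth $M^n$, $n\geq5$, with free fundamental group and $\pi_p(M)=0$ for $2\leq p\leq n/2$ is homeomorphic to a sphere with handles. For the trivial group this is the generalized Poincar\'e conjecture.

\begin{lemma}\label{topology}
Let $M^n$, $n\geq5$, be compact, with $H^p(M;\LL)=0$ for all $2\leq p\leq m$ and all local coefficient systems $\LL$. Then $M^n$ is homeomorphic to a sphere with handles, and diffeomorphic to it if $n\leq6$.
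\end{lemma}

\begin{proof}
Let $\Gamma=\pi_1(M)$. Since $H^2(\Gamma;\LL)$ injects into $H^2(M;\LL)$, the group $\Gamma$ has cohomological dimension at most one. It is free by Stallings' theorem \cite{St}. Suppose that the first nonzero higher homotopy group is $\LL=\pi_p(M)$, with $p\leq m$. The spectral sequence of the universal cover gives an exact sequence
$$
H^p(M;\LL)\to\mathrm{Hom}_\Gamma(\LL,\LL)\to H^{p+1}(\Gamma;\LL)=0,
$$
which is a contradiction. So the theorem of Gadgil and Seshadri applies.

For $n=5,6$, the smoothings of $M^n$ are classified up to isotopy by $H^3(M;\Z_2)$, see \cite{KS}. This group vanishes for a sphere with handles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{betti} follows from \eqref{morse}, the Morse inequalities $\mu_p\geq\beta_p$, formula \eqref{values} and $\theta_p\leq3/2$. By Lemma \ref{constants}(ii), its smallest coefficient is $a_2\omega_n/2\geq E(T_2)/3$.

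(i) The hypothesis reads $E(M)\leq a_2\theta_m\omega_n$. By Lemma \ref{topology}, we may assume that $H^p(M;\LL)\neq0$ for some $2\leq p\leq m$ and some $\LL$. If $p\geq3$, then $a_p>2a_2$, which contradicts \eqref{half}. Hence $p=2<n/2$, and equality holds in case (a) of Proposition \ref{key}. Thus $m=2$, so $n=5$, and $f$ is M\"obius congruent to $T_2$.

(ii) Here $E(M)<a_2\omega_4/2$, so \eqref{morse} gives a Morse function without critical points of index two. After reordering the handles, $M^4$ is the union of two orientable $1$-handlebodies, glued along a $3$-sphere with handles. By Laudenbach and Po\'enaru \cite{LP}, every diffeomorphism of the boundary of such a handlebody extends over it. Hence $M^4$ is the double of a $1$-handlebody, that is, a sphere with handles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The hypothesis reads $E_+(M)\leq b_m\theta_m\omega_n$.

Let $n\geq11$ be odd. By Lemma \ref{topology}, we may assume that $H^p(M;\LL)\neq0$ for some $2\leq p\leq m$ and some $\LL$. Inequality \eqref{half} and Lemma \ref{constants}(iii) force $p=m$. Equality then holds in case (b) of Proposition \ref{key}, so $f$ is M\"obius congruent to $T_m$.

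Let $n\geq6$ be even, and assume that $f$ bounds. By \eqref{morse}, some Morse function satisfies
$$
\sum_{p=2}^{n-2} b_p\mu_p\leq2\theta_mb_m\leq3b_m .
$$
By Lemma \ref{constants}(iii), $\mu_p=0$ for all $2\leq p\leq n-2$ with $p\neq m$. In particular $\mu_{m\pm1}=0$, so $\mu_m=\beta_m(M;\R)$. If this number is zero, Lemma \ref{topology} applies. Otherwise equality holds in case (c) of Proposition \ref{key}, and $f$ is M\"obius congruent to $T_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
In view of \eqref{values}, part (i) is cases (a) and (c) of Proposition \ref{key}. Part (ii) follows from case (c) and $b_p\geq b_m$. The same proposition shows that equality forces $p=m$ and M\"obius congruence to $T_m$. The converse follows from conformal invariance.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{CDM} M. do Carmo, M. Dajczer and F. Mercuri, \emph{Compact conformally flat hypersurfaces}, Trans. Amer. Math. Soc. \textbf{288} (1985), 189--203.
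\bibitem{CR} T. Cecil and P. Ryan, \emph{Geometry of hypersurfaces}, Springer, 2015.
\bibitem{DT} D. Dameno and A. J. Tyrrell, \emph{Topological and rigidity results for four-dimensional hypersurfaces in space forms}, arXiv:2603.03775.
\bibitem{GS} S. Gadgil and H. Seshadri, \emph{On the topology of manifolds with positive isotropic curvature}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1807--1811; arXiv:0801.2221.
\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem{Gu} M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. \textbf{108} (2018), 91--133.
\bibitem{GLW} Z. Guo, H. Li and C. Wang, \emph{The second variational formula for Willmore submanifolds in $S^n$}, Results Math. \textbf{40} (2001), 205--225.
\bibitem{HT} J. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations \textbf{10} (2000), 49--84.
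\bibitem{KS} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton Univ. Press, 1977.
\bibitem{LP} F. Laudenbach and V. Po\'enaru, \emph{A note on $4$-dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.
\bibitem{MN} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. \textbf{179} (2014), 683--782.
\bibitem{Mo} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. \textbf{98} (1987), 123--142.
\bibitem{OV} C.-R. Onti and Th. Vlachos, \emph{Almost conformally flat hypersurfaces}, Illinois J. Math. \textbf{61} (2017), 37--51.
\bibitem{OV2} C.-R. Onti and Th. Vlachos, \emph{Topological obstructions for submanifolds in low codimension}, arXiv:1701.05025.
\bibitem{SY} OpenAI, \emph{The Solomon--Yau least-volume theorem}, preprint, September 2026, \texttt{github.com/openai/math}.
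\bibitem{Pi} U. Pinkall, \emph{Inequalities of Willmore type for submanifolds}, Math. Z. \textbf{193} (1986), 241--246.
\bibitem{Ros} A. Ros, \emph{The Willmore conjecture in the real projective space}, Math. Res. Lett. \textbf{6} (1999), 487--493.
\bibitem{SX} K. Shiohama and H. Xu, \emph{Lower bound for $L^{n/2}$ curvature norm and its application}, J. Geom. Anal. \textbf{7} (1997), 377--386.
\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
\bibitem{St} J. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. \textbf{88} (1968), 312--334.
\bibitem{Sto} A. Stone, \emph{A density function and the structure of singularities of the mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 443--480.
\end{thebibliography}

\end{document}
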